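# A short proof of the OCA lifting theorem, without Martin's Axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farah proved from $\mathrm{OCA_T}$ and MA(σ-linked) that every homomorphism $\mathcal P(\mathbb N)\to\mathcal P(\mathbb N)/\mathcal I$, where $\mathcal I$ is countably 80-determined, has a continuous lifting on a nonmeager ideal. We give a much shorter proof. It uses only $\mathrm{OCA_T}$, which answers a question of Farah, and it applies to all countably 9-determined ideals.

## 1. Introduction

We give $\mathcal P(\mathbb N)$ the Cantor topology and identify $n$ with $\{0,\dots,n-1\}$. Ideals contain the ideal Fin of finite sets, and $\mathcal P(\mathbb N)$ counts as an ideal. For families of sets put $\mathcal K\sqcup\mathcal L=\{a\cup b:a\in\mathcal K,\ b\in\mathcal L\}$, and let $\mathcal K^d=\mathcal K\sqcup\dots\sqcup\mathcal K$ with $d$ terms.

An ideal $\mathcal I$ is *countably $d$-determined* if there is a countable collection $\mathbb K$ of closed hereditary subsets of $\mathcal P(\mathbb N)$ with
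$$\mathcal I=\bigcap_{\mathcal K\in\mathbb K}(\mathcal K\sqcup\mathrm{Fin})=\bigcap_{\mathcal K\in\mathbb K}(\mathcal K^d\sqcup\mathrm{Fin}).$$
This condition gets weaker as $d$ decreases. It holds for every $d$ if $\mathcal I$ is an $F_\sigma$ ideal [12], an analytic P-ideal [15], or one of the ideals $\mathrm{NWD}(\mathbb Q)$, $\mathrm{NULL}(\mathbb Q)$, $\mathcal Z_W$ [4, Lemma 2.6]. These three consist, respectively, of the nowhere dense subsets of $\mathbb Q\cap[0,1]$, its subsets with null closure, and the subsets of $\mathbb N$ of upper Banach density zero.

An *open graph* on a space $X$ is a symmetric, irreflexive, open subset of $X^2$. Todorcevic's axiom $\mathrm{OCA_T}$ [16] says that for every open graph on a separable metrizable space, either there is an uncountable clique or the space is a countable union of independent sets.

A function $F:\mathcal P(\mathbb N)\to\mathcal P(\mathbb N)$ *lifts* a homomorphism $\Phi:\mathcal P(\mathbb N)\to\mathcal P(\mathbb N)/\mathcal I$ *on* $\mathcal H$ if $F(x)$ represents $\Phi(x)$ for all $x\in\mathcal H$.

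**Theorem A.** *Assume $\mathrm{OCA_T}$. If $\mathcal I$ is countably 9-determined, then for every homomorphism $\Phi:\mathcal P(\mathbb N)\to\mathcal P(\mathbb N)/\mathcal I$ some continuous $F:\mathcal P(\mathbb N)\to\mathcal P(\mathbb N)$ lifts $\Phi$ on a nonmeager ideal.*

**Corollary B.** *Assume $\mathrm{OCA_T}$. Let $\mathcal I$ be a nonpathological $F_\sigma$ ideal, a nonpathological analytic P-ideal, $\mathrm{NWD}(\mathbb Q)$, $\mathrm{NULL}(\mathbb Q)$ or $\mathcal Z_W$, and let $\mathcal I'$ be an analytic ideal. Every isomorphism $\mathcal P(\mathbb N)/\mathcal I'\to\mathcal P(\mathbb N)/\mathcal I$ has a completely additive lifting $x\mapsto h^{-1}(x)$. If such an isomorphism exists, the two ideals are Rudin–Keisler isomorphic.*

### Previous results

Shelah [14] proved it consistent that all automorphisms of $\mathcal P(\mathbb N)/\mathrm{Fin}$ are trivial, and Veličković [17] derived this from $\mathrm{OCA_T}$ and MA. Just [8] introduced closed approximations to ideals. Farah proved the lifting theorem for analytic P-ideals from $\mathrm{OCA_T}$ and MA [3], and for countably 3204-determined ideals from PFA [4]. De Bondt, Farah and Vignati [2] removed MA for $\mathcal I=\mathrm{Fin}$.

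The strongest result and simplest proof known to me are in Farah's paper [5]. It proves Theorem A with 80 in place of 9, and Corollary B, both under the additional assumption MA(σ-linked). It removes this assumption for countably generated ideals and asks whether it can be removed in general. The book in preparation [6] also treats this subject. I have not been able to consult its proofs, so my comparisons are with [5].

### What is new

As in earlier proofs, we first find local liftings and then glue them. Three changes shorten the argument.

1. A direct diagonalization (Claim 2) turns the countable cover given by $\mathrm{OCA_T}$ into one analytic relation. This replaces the σ-Borel approximations of [5], their auxiliary families of sets, and the Kuratowski–Ulam recursion that makes them continuous.
2. Our notion of conflict between local liftings quantifies over all initial segments. One use of the Baire category theorem then replaces the coherence lemmas of [5]. The theory of nonmeager hereditary sets is not needed either.
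3. The forcing argument of [5] is replaced by a second use of a dichotomy that the proof needs anyway, followed by a greedy choice of intervals (Lemma 4).

Theorem A is proved in §§2–4 from three textbook facts. No lemma of [2] or [5] is assumed.

## 2. Preliminaries

We write $\forall^*w$ for "for comeager many $w\subseteq\mathbb N$". The textbook facts are these.

* **(T1)** For every comeager $\mathcal G\subseteq\mathcal P(\mathbb N)$ there are a set $c$ and a partition of $\mathbb N$ into finite intervals such that every set agreeing with $c$ on infinitely many of the intervals is in $\mathcal G$ [1, Theorem 5.2].
* **(T2)** Analytic sets have the Baire property. An analytic relation on $\mathcal P(\mathbb N)$ with comeager domain includes the graph of a continuous function defined on a comeager set. This follows from the Jankov–von Neumann theorem [11, 18.1, 21.6, 8.38].
* **(T3)** If $Q$ is analytic, then so is $\{v:\forall^*w\ (v,w)\in Q\}$ [11, 29.22].

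Call a family *everywhere nonmeager* if it is nonmeager in each nonempty open set. A set with the Baire property that includes such a family is comeager. Any nonmeager $\mathcal U$ is everywhere nonmeager within some basic open set. Hence
$$\mathcal U^{[l]}=\{w: w\setminus l=A\setminus l\text{ for some }A\in\mathcal U\}$$
is everywhere nonmeager for all large $l$. In particular, nonmeager ideals are everywhere nonmeager.

Assume $\mathrm{OCA_T}$ from now on. Fix $\mathcal I$, $\mathbb K$ and $\Phi$ as in Theorem A, and an arbitrary lifting $\varphi$ of $\Phi$ on $\mathcal P(\mathbb N)$. Write $y\equiv y'$ if $y\triangle y'\in\mathcal I$. For a given $\mathcal K\in\mathbb K$, write
$$y\approx_j y'\quad\text{if}\quad y\triangle y'\in\mathcal K^j\sqcup\mathcal I .$$
Each $\mathcal K^j$ is compact and hereditary, $\equiv$ is Borel, and $\approx_j$ is analytic. The indices add when these relations are composed and when unions are taken. Since $\mathcal K^8\sqcup\mathcal I\subseteq\mathcal K^9\sqcup\mathrm{Fin}$,
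$$y\approx_8y'\text{ for every }\mathcal K\in\mathbb K\quad\Longrightarrow\quad y\equiv y'.\tag{1}$$

The first lemma is the standard stabilization argument (cf. [3], [5]). It uses no assumption on $\mathcal I$.

**Lemma 1.** *Let $\mathcal H$ be a nonmeager ideal. Let $R$ be an analytic relation such that, for $x\in\mathcal H$, we have $(x,y)\in R$ if and only if $y\equiv\varphi(x)$. Then some continuous function lifts $\Phi$ on $\mathcal H$.*

*Proof.* The domain of $R$ is analytic and includes $\mathcal H$, so it is comeager. By (T2), $R$ includes a continuous function $g$ with comeager domain $\mathcal G$. Apply (T1) to $\mathcal G$. Comeager many sets agree with $c$ on infinitely many intervals, so some $c'\in\mathcal H$ does. Partition $\mathbb N$ into sets $E_0,E_1$, each including infinitely many of these intervals of agreement. Then $x_i=(x\cap E_i)\cup(c'\setminus E_i)$ is in $\mathcal G$ for every $x$ and $i<2$. Hence
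$$F(x)=\big(g(x_0)\cap\varphi(E_0)\big)\cup\big(g(x_1)\cap\varphi(E_1)\big)$$
is continuous. If $x\in\mathcal H$ then $x_i\in\mathcal H$, so $g(x_i)\cap\varphi(E_i)\equiv\varphi(x\cap E_i)$. Thus $F(x)\equiv\varphi(x)$. ∎

The second lemma is the principle $\mathrm{OCA}^\#$ of [2, Theorem 3.3], whose proof follows Moore [13]. For distinct $z,z'\in2^{\mathbb N}$, let $z\wedge z'$ be their longest common initial segment.

**Lemma 2.** *For each $n$, let $\mathcal V_n$ be a nonempty countable family of open graphs on a separable metrizable space $X$. One of the following holds.*

* *(a) $X$ is a countable union of sets, each of which is independent in $\bigcup\mathcal V_n$ for some $n$.*
* *(b) There are an uncountable $Z\subseteq2^{\mathbb N}$, points $x_z\in X$ for $z\in Z$, and graphs $V_\sigma\in\mathcal V_{|\sigma|}$ for $\sigma\in 2^{<\mathbb N}$, such that $(x_z,x_{z'})\in V_{z\wedge z'}$ whenever $z\ne z'$.*

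*Proof.* Let $P$ be the Polish space of sequences $(V_0,z_0,V_1,z_1,\dots)$ with $V_n\in\mathcal V_n$ and $z_n\in 2$, all factors being discrete. Join $(x,\pi)$ and $(x',\pi')$ in $X\times P$ if $\pi$ and $\pi'$ first differ at a bit $z_n$ and $(x,x')\in V_n$. This graph is open. In a clique, the sequence $z$ determines the point and $z{\restriction}n$ determines $V_n$. So an uncountable clique gives (b).

Otherwise $X\times P=\bigcup_iY_i$ with each $Y_i$ independent. For $t=(V_0,z_0,\dots,V_{n-1},z_{n-1})$, let $X_{i,t}$ be the set of $x$ such that $\{\pi:(x,\pi)\in Y_i\}$ is dense among the extensions of $t$. By the Baire category theorem these sets cover $X$. If $x,x'\in X_{i,t}$ and $(x,x')\in V\in\mathcal V_n$, then suitable extensions of $(t,V,0)$ and $(t,V,1)$ give an edge in $Y_i$, which is impossible. So (a) holds. ∎

## 3. Local liftings

Let $\mathcal J$ be the family of all $A\subseteq\mathbb N$ for which there is a continuous function $F_A$ with
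$$F_A(x)\equiv\varphi(x\cap A)\quad\text{for all }x\subseteq\mathbb N.$$
Clearly $\mathcal J$ is an ideal containing Fin. Fix $F_A$ for each $A\in\mathcal J$.

**Proposition 3.** *For each $j$ let $\mathcal W_j$ consist of $4^j$ finite sets, and suppose that all these sets, over all $j$, are pairwise disjoint. Then some $C\in\mathcal J$ includes a member of every $\mathcal W_j$. Consequently, $\mathcal J$ is nonmeager.*

The graph and the even–odd splitting in this proof go back to Veličković [17]; see also [3], [5].

*Proof.* Index $\mathcal W_j$ as $\{L_{\sigma,\tau}:\sigma,\tau\in2^j\}$. For $z,v\in2^{\mathbb N}$ put
$$C_{z,v}=\bigcup_jL_{z\restriction j,\,v\restriction j},\qquad C_z=\bigcup_vC_{z,v}.$$
If $z\neq z'$, then $C_z\cap C_{z'}$ is finite and depends only on $z\wedge z'$. If $v\ne v'$, then $C_{z,v}\cap C_{z,v'}$ is finite. We will find $z,v$ with $C_{z,v}\in\mathcal J$.

Let $X\subseteq2^{\mathbb N}\times\mathcal P(\mathbb N)^4$ consist of the tuples $e=(z,a,b,p,q)$ with
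$$a,b\subseteq C_z,\qquad a\cap b=p\cap q=\emptyset,\qquad p\equiv\varphi(a),\qquad q\equiv\varphi(b).$$
We say that $e$ lies *over* $z$. Two tuples $e,e'$ are *compatible* if $a\cap b'=a'\cap b=\emptyset$. Put
$$\delta(e,e')=(p\cap q')\cup(p'\cap q).$$
Given $\mathcal K\in\mathbb K$, join $e,e'\in X$ if $z\ne z'$, the tuples are compatible, and $\delta(e,e')\notin\mathcal K^2$. This graph is open, because near a pair with $z\neq z'$ compatibility is decided on a fixed finite set.

There is no uncountable clique. Given one, let $x$ be the union of its $a$-coordinates. Each member $e$ has $a\subseteq x$ and $b\cap x=\emptyset$, so
$$r_e=(p\setminus\varphi(x))\cup(q\cap\varphi(x))\in\mathcal I .$$
Thus $r_e\setminus k\in\mathcal K$ for some $k$. Choose distinct members $e,e'$ with the same $k$, $p\cap k$ and $q\cap k$. Then $\delta(e,e')\subseteq(r_e\cup r_{e'})\setminus k\in\mathcal K^2$, a contradiction.

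So for each $\mathcal K$ we can cover $X$ by countably many independent sets, called the *$\mathcal K$-pieces*. List the pieces, for all $\mathcal K$ together, as $X_0,X_1,\dots$. Choose countable dense sets $Q_i\subseteq X_i$, and **fix $z$ over which no point of $\bigcup_iQ_i$ lies**.

The *$m$-trace* of a tuple is $(a\cap m,b\cap m,p\cap m,q\cap m)$. There are finitely many $m$-traces. So we can choose $0=m_0<m_1<\cdots$ such that, for $i\le l$, every $m_l$-trace occurring in $X_i$ is the trace of a point of $Q_i$ lying over some $z'$ with $C_z\cap C_{z'}\subseteq m_{l+1}$. Put
$$E_0=C_z\cap\bigcup_{l\text{ even}}[m_l,m_{l+1}),\qquad E_1=C_z\setminus E_0.$$
For the next two claims fix $\mathcal K\in\mathbb K$ and $E\in\{E_0,E_1\}$. Closures are taken in $2^{\mathbb N}\times\mathcal P(\mathbb N)^4$.

**Claim 1.** *Let $X_i$ be a $\mathcal K$-piece, and let $e\in\overline{X_i}$ and $e'\in X_i$ be compatible. If $e'$ lies over $z$ and $a'\cup b'\subseteq E$, then $\delta(e,e')\in\mathcal K^2$.*

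Take any $l\ge i$ with $E\cap[m_l,m_{l+1})=\emptyset$. Choose $d\in Q_i$ with the same $m_l$-trace as $e$, lying over some $z'\neq z$ with $C_z\cap C_{z'}\subseteq m_{l+1}$. Then $C_{z'}\cap E\subseteq m_l$, so $d$ is compatible with $e'$. By independence, $\delta(d,e')\in\mathcal K^2$, and therefore $\delta(e,e')\cap m_l\in\mathcal K^2$. Since $l$ can be arbitrarily large and $\mathcal K^2$ is closed, Claim 1 follows.

Call a set $B$ *good* (for $\mathcal K$) if there is an analytic $R\subseteq\mathcal P(B)\times\mathcal P(\mathbb N)$ such that, for all $x\subseteq B$ and all $y$,
$$y\equiv\varphi(x)\ \Longrightarrow\ (x,y)\in R\ \Longrightarrow\ y\approx_2\varphi(x).$$
Otherwise call $B$ *bad*. If $B$ is good and $f$ is finite, then $B\cup f$ is good: use the pairs $(x\cup u,y')$ with $u\subseteq f$ and $y'\equiv y\cup\varphi(u)$ for some $(x,y)\in R$. Call a set *large* if it includes infinitely many pairwise disjoint bad sets.

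**Claim 2.** *$E$ is not large.*

Suppose it is. A *box* is a triple $(\alpha,\beta,D)$ of pairwise disjoint subsets of $E$ with $D$ large. Its *points* are the tuples $e\in X$ over $z$ with
$$\alpha\subseteq a\subseteq\alpha\cup D,\qquad\beta\subseteq b\subseteq\beta\cup D.$$
A *sub-box* is a box obtained by shrinking $D$ and adding some of the removed integers to $\alpha$ or to $\beta$. Every decreasing sequence of boxes has a common point: take $a=\bigcup_n\alpha_n$, $b=\bigcup_n\beta_n$, $p=\varphi(a)$ and $q=\varphi(b)\setminus p$.

It follows that there are a box $(\alpha,\beta,D)$ and a $\mathcal K$-piece $Y$ that contains a point of each of its sub-boxes. Otherwise, starting from $(\emptyset,\emptyset,E)$, we could avoid the $\mathcal K$-pieces one at a time and obtain a point in none of them.

Choose pairwise disjoint $B,D_0,D_1\subseteq D$ with $B$ bad and $D_0,D_1$ large. For $x\subseteq B$ and $i<2$, let $Y_i(x)$ be the nonempty set of points of $Y$ in the box
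$$(\alpha\cup x,\ \beta\cup(B\setminus x),\ D_i).$$
Let $T$ be the closure of $\bigcup_{x\subseteq B}Y_0(x)$, and consider the analytic relation
$$R=\{(a\cap B,\,y):\ (z,a,b,p,q)\in T,\ \ y\equiv\varphi(B)\cap p\equiv\varphi(B)\setminus q\}.$$
If $x\subseteq B$ and $y\equiv\varphi(x)$, then any point of $Y_0(x)$ witnesses $(x,y)\in R$.

Conversely, let $e\in T$ witness $(x,y)\in R$. Then $a\subseteq\alpha\cup x\cup D_0$ and $b\subseteq\beta\cup(B\setminus x)\cup D_0$, since with $x=a\cap B$ these are closed conditions on $e$. Pick $e'\in Y_1(x)$. As $D_0\cap D_1=\emptyset$, the tuples $e,e'$ are compatible, and Claim 1 gives $\delta(e,e')\in\mathcal K^2$. Also $\varphi(x)\equiv\varphi(B)\cap p'\equiv\varphi(B)\setminus q'$. Therefore
$$y\setminus\varphi(x)\equiv\varphi(B)\cap p\cap q',\qquad\varphi(x)\setminus y\equiv\varphi(B)\cap p'\cap q,$$
so $y\approx_2\varphi(x)$. Thus $B$ is good. This contradiction proves Claim 2.

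The sets $C_{z,v}$ have pairwise finite intersections, and removing finitely many points from a bad set leaves it bad. By Claim 2, for each $\mathcal K$ and $i<2$, only finitely many $v$ make $C_{z,v}\cap E_i$ bad. Choose $v$ such that both sets $B_i=C_{z,v}\cap E_i$ are good for every $\mathcal K$.

By (1), the intersection over $\mathcal K$ of the relations witnessing this for $B_i$ is $\{(x,y):x\subseteq B_i,\ y\equiv\varphi(x)\}$. So this set is analytic. Lemma 1, applied to the (possibly nonunital) homomorphism $x\mapsto\Phi(x\cap B_i)$ with $\mathcal H=\mathcal P(\mathbb N)$, gives $B_i\in\mathcal J$. Hence $C_{z,v}=B_0\cup B_1\in\mathcal J$.

Finally, suppose $\mathcal J$ is meager, and apply (T1) to its complement. Grouping the intervals into families of size $4^j$, we get $C\in\mathcal J$ including infinitely many of them. Then $C\cap c\in\mathcal J$ agrees with $c$ on infinitely many intervals, a contradiction. ∎

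## 4. Gluing the local liftings

Put $N_n=4^{2^n}$. Intervals are finite and nonempty. The next lemma does the work that Martin's Axiom and Roberts's lemma do in [5].

**Lemma 4.** *Let $Z\subseteq2^{\mathbb N}$ be uncountable. For each $\sigma\in2^{<\mathbb N}$, let $W_\sigma$ be a family of $N_{|\sigma|}$ pairwise disjoint intervals in $[|\sigma|,\infty)$. Then there are an uncountable $Z'\subseteq Z$ and $C\in\mathcal J$ such that $C$ includes a member of $W_{z\wedge z'}$ for all distinct $z,z'\in Z'$.*

*Proof.* Choose an increasing function $g$ with $\bigcup W_\sigma\subseteq g(|\sigma|)$ for all $\sigma$. Apply Lemma 2 to $Z$, where $\mathcal V_n$ consists of the single graph joining distinct points that agree below $g(n)$. Its independent sets are finite, so (b) holds.

The points given by (b) form an uncountable $Z'\subseteq Z$. Any two of them whose indices agree below $n$ themselves agree below $g(n)$. So $Z'$ has at most $2^n$ restrictions to $g(n)$, and hence fewer than $2^n$ splitting nodes $z\wedge z'$ of length less than $g(n)$. List the splitting nodes of $Z'$ as $\sigma_0,\sigma_1,\dots$ in order of nondecreasing length. Then
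$$|\sigma_i|<g(n)\ \Longrightarrow\ i<2^n.\tag{2}$$

By Proposition 3, it suffices to assign $4^j$ members of $W_{\sigma_j}$ to each index $j$ so that all assigned intervals are pairwise disjoint. We assign one interval at a time. Call $j$ *waiting* if it has fewer than $4^j$ intervals so far. Call an interval *available* if it lies to the right of all intervals assigned so far. At each step, among all available members of the families $W_{\sigma_j}$ with $j$ waiting, take one with the least right endpoint and assign it to such an index $j$. There is always a candidate, because $|\sigma_j|\to\infty$.

Fix $j$ and let $n=|\sigma_j|$. While $j$ is waiting and $W_{\sigma_j}$ has an available member, the chosen interval ends no later than the leftmost such member. So it lies below $g(n)$ and makes at most one member of $W_{\sigma_j}$ unavailable. If $j$ were still waiting after $N_n$ steps, the first $N_n$ chosen intervals would therefore all lie below $g(n)$. By (2) they would all be assigned to indices $i<2^n$. This is impossible, since $\sum_{i<2^n}4^i<N_n$. ∎

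**Proposition 5.** *For each $\mathcal K\in\mathbb K$ there is a Borel function $G:\mathcal P(\mathbb N)\to\mathcal P(\mathbb N)$ such that every $x\in\mathcal J$ satisfies*
$$\forall^*w\quad G(x\cap w)\approx_2\varphi(x\cap w).$$

*Proof.* Give $\mathcal J$ the separable metrizable topology induced by $A\mapsto(A,(F_A(s))_{s\in\mathrm{Fin}})$. For subsets of $\mathcal J$ and $\mathcal J^2$, "open" and "dense" refer to this topology. "Meager" always refers to $\mathcal P(\mathbb N)$.

For $u\subseteq m$, let $O_{m,u}$ be the set of pairs $(A,B)\in\mathcal J\times\mathcal J$ for which some finite $s\subseteq(A\cap B)\setminus m$ satisfies
$$\big(F_A(u\cup s)\triangle F_B(u\cup s)\big)\setminus m\notin\mathcal K^2.$$
Say that $A$ and $B$ *conflict on* $[m,m')$ if for **every** $u\subseteq m$ there is such an $s$ inside $[m,m')$. Each $O_{m,u}$ is open, and conflict on a given interval defines an open graph.

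*Step 1: bounding the number of conflicts.* For each family $W$ of $N_n$ pairwise disjoint intervals in $[n,\infty)$, consider the graph of pairs that conflict on every member of $W$. Let $\mathcal V_n$ consist of these graphs. We show that alternative (b) of Lemma 2 fails.

Otherwise there are sets $A_z\in\mathcal J$, for $z$ in an uncountable $Z$, and families $W_\sigma$ such that $A_z$ and $A_{z'}$ conflict on every member of $W_{z\wedge z'}$. Take $Z'$ and $C$ from Lemma 4. For $z\in Z'$, the compact space $\mathcal P(A_z\cap C)$ is the increasing union over $k$ of its closed subsets
$$\{x\subseteq A_z\cap C:(F_{A_z}(x)\triangle F_C(x))\setminus k\in\mathcal K\}.$$
By the Baire category theorem, there are $k$ and $u\subseteq k$ such that
$$\big(F_{A_z}(u\cup s)\triangle F_C(u\cup s)\big)\setminus k\in\mathcal K\quad\text{for all }s\subseteq(A_z\cap C)\setminus k.\tag{3}$$
Choose distinct $z,z'\in Z'$ with the same $k$, $u$ and $z{\restriction}k$. The set $C$ includes some $[m,m')\in W_{z\wedge z'}$, and $m\ge|z\wedge z'|\ge k$. By (3) for $z$ and $z'$, this $u$ shows that $A_z$ and $A_{z'}$ do not conflict on $[m,m')$, a contradiction.

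So (a) holds. Since $\mathcal J$ is nonmeager, there are $n$ and a nonmeager $\mathcal S\subseteq\mathcal J$ in which no pair conflicts on $N_n$ disjoint intervals in $[n,\infty)$. The union of the meager relatively open subsets of $\mathcal S$ is meager, by second countability. After removing it, every nonempty relatively open subset of $\mathcal S$ is nonmeager.

*Step 2: removing the conflicts.* This is a form of "Biba's trick" [2], [5]. Suppose every $O_{m,u}$ is dense in $\mathcal S\times\mathcal S$. Given $m$, every nonempty open subset of $\mathcal S\times\mathcal S$ then meets $\bigcap_{u\subseteq m}O_{m,u}$. So it has a nonempty open subset whose pairs all conflict on one interval $[m,m')$. Starting with $m=n$ and repeating this $N_n$ times contradicts Step 1.

Hence there are $m$, $u\subseteq m$ and nonmeager $\mathcal U_0,\mathcal U_1\subseteq\mathcal S$ with
$$(\mathcal U_0\times\mathcal U_1)\cap O_{m,u}=\emptyset.\tag{4}$$

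*Step 3: taking a limit.* Choose $l\ge m$ such that $\mathcal U_0^{[l]}$ and $\mathcal U_1^{[l]}$ are everywhere nonmeager. For $j>l$ pick $B_j\in\mathcal U_1$ with $[l,j)\subseteq B_j$. Let $G_0(x)$ be the lexicographically least cluster point of the sequence
$$F_{B_j}\big(u\cup(x\cap[l,j))\big),\qquad j>l.$$
The function $G_0$ is Borel, because $G_0(x)\cap k$ is the lexicographically least trace on $k$ that occurs infinitely often in this sequence. Define the Borel function
$$G(x)=\varphi(x\cap l)\cup\big(G_0(x)\cap\varphi(\mathbb N\setminus l)\big).$$

Suppose $x\setminus l\subseteq A\in\mathcal U_0$. Apply (4) to $(A,B_j)$ and $s=x\cap[l,j)$, and pass to the limit along a subsequence. Since $F_A$ is continuous and $\mathcal K^2$ is closed,
$$G_0(x)\approx_2F_A(u\cup(x\setminus l)).$$
The intersection of the right side with $\varphi(\mathbb N\setminus l)$ is $\equiv\varphi(x\setminus l)$. So $G(x)\approx_2\varphi(x)$.

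Now let $x\in\mathcal J$ be arbitrary. The set $\{w:G(x\cap w)\approx_2\varphi(x\cap w)\}$ is analytic, because $\varphi(x\cap w)$ may be replaced by $F_x(w)$. By the previous paragraph it includes $\mathcal U_0^{[l]}$. Hence it is comeager. ∎

**Proof of Theorem A.** For each $\mathcal K\in\mathbb K$ take $G_{\mathcal K}$ from Proposition 5. Put $(x,y)\in R$ if, for every $\mathcal K\in\mathbb K$,
$$\forall^*w\quad y\approx_4G_{\mathcal K}(x\cap w)\cup G_{\mathcal K}(x\setminus w).$$
By (T3), $R$ is analytic. Let $x\in\mathcal J$. Complementation preserves category, so Proposition 5 shows that $(x,y)\in R$ whenever $y\equiv\varphi(x)$. Conversely, if $(x,y)\in R$, then for each $\mathcal K$ a single $w$ works for both $y$ and $\varphi(x)$, so $y\approx_8\varphi(x)$. By (1), $y\equiv\varphi(x)$. Lemma 1 now gives a continuous lifting of $\Phi$ on the nonmeager ideal $\mathcal J$. ∎

## 5. Isomorphisms

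We deduce Corollary B. Composing the isomorphism with the quotient map gives a surjective $\Phi:\mathcal P(\mathbb N)\to\mathcal P(\mathbb N)/\mathcal I$ with analytic kernel $\mathcal I'$.

**A continuous lifting.** Let $F$ be a continuous lifting of $\Phi$ on $\mathcal J$, and consider the analytic relation
$$R=\{(x,y):\forall^*w\ \ F(w)\cap y\equiv F(w\cap x)\}.$$
If $y\equiv\varphi(x)$, the Borel condition on $w$ holds throughout $\mathcal J$, so $(x,y)\in R$.

Conversely, let $(x,y)\in R$, and choose $x'$ with $y\equiv\varphi(x')$. Then $w\cap(x\triangle x')\in\mathcal I'$ for all $w\in\mathcal J$ outside a meager set. This condition on $w$ is analytic, so it holds on a comeager set. In particular it holds for some $w$ and its complement. Thus $x\triangle x'\in\mathcal I'$, and $y\equiv\varphi(x)$. By Lemma 1, $\Phi$ has a continuous lifting on all of $\mathcal P(\mathbb N)$.

**A completely additive lifting.** Here we use, exactly as [5] does, the ZFC theorems of Farah [3, Theorem 1.9.1] and Kanovei–Reeken [9], [10]: *for each ideal $\mathcal I$ listed in Corollary B, every homomorphism $\mathcal P(\mathbb N)/\mathrm{Fin}\to\mathcal P(\mathbb N)/\mathcal I$ with a continuous lifting has a lifting $x\mapsto h^{-1}(x)$.* This proves the first assertion.

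**The Rudin–Keisler isomorphism.** This consequence is stated without proof in [5]; we include one for completeness. Since $\mathcal I'=\{x:h^{-1}(x)\in\mathcal I\}$, it suffices to show that $h$ is injective off a set in $\mathcal I$.

Lemma 1, applied to the inverse isomorphism, gives a continuous $H$ such that $E(y)=y\triangle h^{-1}(H(y))\in\mathcal I$ for all $y$. Note that

$(*)$ if $h(n)=h(n')$ and $y$ contains exactly one of $n,n'$, then so does $E(y)$.

Suppose first that $\mathcal I\neq\mathrm{NWD}(\mathbb Q)$. Choose $y$ by fair coin tosses and let $T=\{n:\Pr[n\in E(y)]\ge1/4\}$. By $(*)$, $h$ is injective off $T$. Assume $T\notin\mathcal I$.

* If $\mathcal I$ is nonpathological or $\mathcal Z_W$, there are probability measures $\mu_j$ on finite subsets of $T$ with $\mu_j(a)\to0$ for every $a\in\mathcal I$. They are obtained by normalizing the measures that witness $T\notin\mathcal I$. Dominated convergence then contradicts $\mathbb E\,\mu_j(E(y))\ge1/4$.
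* If $\mathcal I=\mathrm{NULL}(\mathbb Q)$, Fatou's lemma shows that each point of $\overline T$ lies in $\overline{E(y)}$ with probability at least $1/4$. By Fubini's theorem some $\overline{E(y)}$ has positive measure, a contradiction.

Now let $\mathcal I=\mathrm{NWD}(\mathbb Q)$. By the Baire category theorem, every nonempty open subset of $\mathbb Q\cap[0,1]$ has a nonempty open subset $V$ that misses $E(y)$ for all $y$ in some basic open set. By $(*)$, $h$ is injective on $V$ minus a finite set. So there are disjoint open sets $V_i$, with dense union, on each of which $h$ is injective. Put
$$Y_i=V_i\cap h^{-1}\Big(H(V_i)\setminus\bigcup_{j<i}H(V_j)\Big).$$
Then $Y_i\equiv V_i$, and the sets $h[Y_i]$ are pairwise disjoint. So $h$ is injective on $\bigcup_iY_i$, whose complement is nowhere dense. ∎
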